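\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\G}{\mathcal G}
\newcommand{\Oz}{\mathcal O_\zeta}
\newcommand{\Mz}{\mathcal M_\zeta}
\newcommand{\Rz}{\mathcal R_\zeta}
\newcommand{\E}{\mathbb E}
\newcommand{\Pj}{\mathbb P}
\newcommand{\m}{\mathbf m}
\newcommand{\x}{\mathbf x}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Arnold's second stability theorem on a sphere]{The sharp form of Arnold's second stability theorem for the Euler equation on a sphere}
\author{Claude}
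\date{Autonomous unpublished manuscript}

\begin{abstract}
We study steady and rotating Euler flows on a sphere whose vorticity is a function $g$ of the stream function in the co-rotating frame. When $0\le g'\le 6$, we show that the flow is either a degree-2 Rossby-Haurwitz wave or a Lyapunov stable zonal flow. We also determine the set of energy maximizers and the smallest stable set containing the flow, which answers two questions of Cao and Wang. The stability holds in $L^2$ with H\"older exponent $1/2$. We prove that none of the numbers $0$, $6$ and $1/2$ can be improved. Beyond the value $6$, we give a second-variation criterion for orbital stability and locate the transition to nonlinear instability for equatorially symmetric zonal flows with $0\le g'<12$.
\end{abstract}

\maketitle

\section{Introduction}

The Euler equation on a sphere is a basic model for large-scale planetary flows. A central question is which of its steady and rotating solutions are stable.

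The classical tools are the two theorems of Arnold \cite{A1,A2}. They concern flows whose vorticity is a function $g$ of the stream function, and give stability when $g'$ is negative, or positive and small. On the sphere, Constantin and Germain \cite{CG} used the angular momentum to reach the range $0<g'<6$. The value $g'=6$ corresponds to degree-2 Rossby-Haurwitz waves. Their orbital stability was proved by Cao, Wang and Zuo \cite{CWZ}, and quantified in $L^2$ by Delgadino and Melzi \cite{DM}, following the method of \cite{WS,El}.

Cao and Wang \cite[Theorem 2.2]{CW} treated the whole range $0\le g'\le6$. They showed that solutions starting near such a vorticity $\zeta$ stay near the set $\Mz$ of those rearrangements of $\zeta$ which differ from $\zeta$ by a spherical harmonic of degree two. They left open the structure of $\Mz$ and the sharpness of this conclusion. For related endpoint results in planar domains, see \cite{WWZuo}. A further open question is whether the fractional exponents in the quantitative estimates of \cite{El,DM,WWZhu} are optimal; see \cite[Remark 1.3]{WWZhu}.

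In this paper, we answer the two questions of \cite{CW}, and we show that the exponent $1/2$ is optimal on the sphere. Unless $\zeta$ is a degree-2 Rossby-Haurwitz wave, $\Mz$ is a single point. For these waves, $\Mz$ consists of rotations and reflections of $\zeta$, apart from one exceptional pair. We then prove that the range $[0,6]$ cannot be enlarged at either end. Nonlinear instability was known for the zonal harmonic of degree three \cite{CGLZ}, where $g'=12$. We find it with $g'$ arbitrarily close to $6$.

Several of our tools have earlier sources. The stability criterion is a quantitative version, modulo rotations, of the planar criteria of Wolansky and Ghil \cite{WG1,WG2} and Lin \cite{L2}. General perturbations are reduced to rearrangements by Burton's device of a follower \cite{B}. Polynomial Casimirs were used to separate eigenstates in \cite{WS,CG,El,CWZ,DM}. The search for purely growing modes of an odd profile is modelled on \cite{L1}. The passage to nonlinear instability is a bootstrap of the type in \cite{BGS}; a result of this kind on the sphere is in \cite{CGLZ}.

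Section \ref{s2} contains the setting and the statements. Section \ref{s3} proves the stability criterion, and Section \ref{s4} classifies equimeasurable Rossby-Haurwitz waves. The stability, rigidity and sharpness theorems are proved in Sections \ref{s5}, \ref{s6} and \ref{s7}. Section \ref{s8} treats a rotating sphere.

\section{Euler equation on a sphere and main results}\label{s2}

\subsection{Euler equation on a sphere}
Let $\Sp\subset\mathbb R^3$ be the unit sphere, with longitude $\phi$. Integrals are over $\Sp$ with respect to area, $\langle\cdot,\cdot\rangle$ is the $L^2$ product, and $\|\cdot\|_p$ and $\dist_p$ refer to $L^p(\Sp)$. A ring, as in $\mathring L^p$, indicates zero mean. Let $\E_j$ be the eigenspace of $-\Delta$ for $\lambda_j=j(j+1)$, and let $\Pj_j$ be the projection onto it. The operator $\G=(-\Delta)^{-1}$ maps $\mathring L^p$ boundedly into $\mathring W^{2,p}\subset C(\Sp)$ for $1<p<\infty$. Put
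\[
\{f,h\}=(\nabla f\times\x)\cdot\nabla h,\qquad X_{\mathbf a}=\{\mathbf a\cdot\x,\cdot\}=(\mathbf a\times\x)\cdot\nabla,\qquad X_j=X_{\mathbf e_j}.
\]
The integral $\int f\{h,k\}$ is invariant under cyclic permutations of $f,h,k$. The operator $X_{\mathbf a}$ generates rotations about $\mathbf a$, so it commutes with $\G$ and is a derivation of the bracket. In particular $X_3=\partial_\phi$.

The Euler equation for the vorticity $w$ is
\begin{equation}\label{V0}
\partial_tw+\{\G w,w\}=0 .
\end{equation}
By a solution we mean a smooth solution with zero mean; these exist for all time \cite{T}. Solutions conserve
\[
E(w)=\frac12\int w\G w,\qquad \m(w)=\int\x\,w,
\]
and $w(t)$ stays in $\mathcal R_{w(0)}$, the class of functions equimeasurable with $w(0)$. Hence they also conserve
\begin{equation}\label{Bdef}
\mathcal B(w)=\frac16\|w\|_2^2-2E(w)+\frac13\|\Pj_1w\|_2^2=\sum_{j\ge3}\Big(\frac16-\frac1{\lambda_j}\Big)\|\Pj_jw\|_2^2,
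\end{equation}
which is comparable to $\|\Pj_{\ge3}w\|_2^2$.

\subsection{Steady and rotating solutions}
We consider functions $\zeta\in\mathring L^p$, $1<p<\infty$, such that
\begin{equation}\label{eq}
\zeta=g(u),\qquad u=\G\zeta+\mathbf b\cdot\x,
\end{equation}
where $\mathbf b\in\mathbb R^3$ and $g:\mathbb R\to\mathbb R$ is Lipschitz. Then $u\in C^1$ and $\zeta$ is Lipschitz. The corresponding flow rotates rigidly about $\mathbf b$ with angular speed $|\mathbf b|$. Set
\[
V(\x)=\limsup_{s\to u(\x)}\frac{g(s)-g(u(\x))}{s-u(\x)},
\]
so that $V=g'(u)$ when $g\in C^1$. Every $\zeta\in\E_1+\E_2$ solves \eqref{eq} with $g(s)=6s$ and $\mathbf b\cdot\x=-\frac13\Pj_1\zeta$. These are the degree-2 Rossby-Haurwitz waves.

Define
\[
\Oz=\{\zeta\circ\mathsf R\mid \mathsf R\in SO(3),\ \mathsf R\,\m(\zeta)=\m(\zeta)\},\qquad \Mz=(\zeta+\E_2)\cap\Rz .
\]
A closed set $K\subset\mathring L^p$ is \emph{$L^p$-stable} if, for solutions of \eqref{V0}, $\sup_t\dist_p(w(t),K)$ tends to zero with $\dist_p(w(0),K)$. It is $L^p$-stable \emph{with exponent $\gamma$} if there are $C,\delta_0>0$ such that
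\[
\dist_p(w(0),K)\le\delta_0\quad\Longrightarrow\quad \sup_{t\in\mathbb R}\dist_p(w(t),K)\le C\dist_p(w(0),K)^\gamma .
\]

\subsection{Main results}
The first theorem strengthens \cite[Theorem 2.2]{CW}.

\begin{theorem}\label{tA}
Let $1<p<\infty$, and let $\zeta$ satisfy \eqref{eq} with $0\le g'\le6$ a.e.
\begin{itemize}
\item[(i)] $\Oz$ is $L^p$-stable with exponent $\frac14\min\{1,2/p\}$, and $L^2$-stable with exponent $\frac12$.
\item[(ii)] Every $L^p$-stable set that contains $\zeta$ contains $\Oz$.
\item[(iii)] If $\zeta\notin\E_1+\E_2$, then $\Oz=\Mz=\{\zeta\}$. In particular, $\zeta$ itself is stable.
\end{itemize}
\end{theorem}

For $\zeta\in\E_1+\E_2$, qualitative stability and its sharpness are due to \cite{CWZ}, and the $L^2$ exponent $1/2$ appears in \cite{DM}. For these waves it was known that $\Oz$ is isolated in $\Mz$ \cite{CWZ}. The next theorem determines $\Mz$. Put
\[
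\zeta_\pm=x_3\pm\Big(\frac{3x_3^2-1}{2}+\sqrt2\,(x_1^2-x_2^2)\Big),\qquad \zeta^\sharp(\x)=\zeta(x_1,-x_2,x_3).
\]

\begin{theorem}\label{tB}
Let $\zeta=\alpha x_3+Y$ with $\alpha\in\mathbb R$ and $Y\in\E_2$.
\begin{itemize}
\item[(i)] If $\alpha=0$, then $\Mz=\Oz$.
\item[(ii)] If $\alpha\ne0$ and $\zeta\in\mathcal O_{\alpha\zeta_+}\cup\mathcal O_{\alpha\zeta_-}$, then $\Mz=\mathcal O_{\alpha\zeta_+}\cup\mathcal O_{\alpha\zeta_-}$.
\item[(iii)] In all other cases, $\Mz=\Oz\cup\mathcal O_{\zeta^\sharp}$.
\end{itemize}
\end{theorem}

The following criterion imposes no upper bound on the Lipschitz constant of $g$.

\begin{theorem}\label{tC}
Let $\zeta$ satisfy \eqref{eq} with $g$ nondecreasing. Suppose that
\begin{equation}\label{crit}
\inf_{f\ \mathrm{Lipschitz}}\int V\big(\varphi-f(u)\big)^2<\int|\nabla\varphi|^2
\end{equation}
for every nonzero $\varphi\in\mathring H^1$ such that
\begin{equation}\label{orth}
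\m(\varphi)=\mathbf 0,\qquad \langle\varphi,X_{\mathbf a}\zeta\rangle=0\ \text{ whenever }\ \mathbf a\times\m(\zeta)=\mathbf 0 .
\end{equation}
Then $\Oz$ is $L^p$-stable with exponent $\frac12\min\{1,2/p\}$ for every $1<p<\infty$.
\end{theorem}

The choice $f=0$ shows that this contains \cite[Theorem 2.5]{CW}. The next result shows that the criterion is sharp for a natural class of flows.

\begin{theorem}\label{tD}
Let $g\in C^\infty$ with $0\le g'<12$. Let $\zeta=g(\G\zeta)\not\equiv0$ be an even function of $x_3$ alone, and set
\[
\nu=\inf\Big\{\int|\nabla\varphi|^2-V\varphi^2\ \Big|\ \varphi=f(x_3)\cos2\phi\in H^1,\ \|\varphi\|_2=1\Big\}.
\]
\begin{itemize}
\item[(i)] If $\nu>0$, the conclusion of Theorem \ref{tC} holds.
\item[(ii)] If $\nu<0$, there are $\varrho_0\in\mathring C^\infty$ and $c>0$ such that, for all small $\delta>0$, the solution with $w(0)=\zeta+\delta\varrho_0$ satisfies
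\[
\sup_{t>0}\|w(t,\x)-w(t,-\x)\|_1\ge c .
\]
In particular, neither $\Oz$ nor $\Mz$ is $L^p$-stable for any $p$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cE}
Let $1<p<\infty$, and let $I$ be an interval with $\inf I<6$. The following are equivalent:
\begin{itemize}
\item[(a)] $\Oz$ is $L^p$-stable for every solution of \eqref{eq} with $g$ smooth and $g'(\mathbb R)\subset I$;
\item[(b)] $I\subset(-\infty,0]$ or $I\subset[0,6]$.
\end{itemize}
\end{corollary}

The exponent $1/2$ in Theorem \ref{tA} is also optimal.

\begin{theorem}\label{tF}
Let $\zeta=x_3+\frac12x_1x_3$. There are $h_*\in\mathring C^\infty$ and $c>0$ such that, for all small $\delta>0$, the solution with $w(0)=\zeta+\delta h_*$ satisfies
\[
\sup_{t>0}\dist_1(w(t),\Oz)\ge c\sqrt\delta .
\]
\end{theorem}

\begin{remark}\label{rDM}
In the arXiv version of \cite{DM} that we consulted, the last part of Theorem 1.3 asserts the exponent $1$ for all waves $\alpha x_3+Y$, $\alpha\neq0$, for which $Y$ has a nonzero component in $\operatorname{span}\{x_1x_3,x_2x_3\}$. Theorem \ref{tF} shows that this assertion needs a further hypothesis. The proof of Theorem \ref{tA} gives the $L^2$ exponent $1$ when $\alpha\ne0$ and $\zeta^\sharp\notin\Oz$, that is, when the wave has no mirror plane through its axis.
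\end{remark}

Finally, we have a rigidity theorem which needs no sign condition on $g'$.

\begin{theorem}\label{tG}
Let $\zeta$ satisfy \eqref{eq} with $g'\le6$ a.e. Then either $\zeta\in\E_1+\E_2$, or $\zeta$ is invariant under the rotations about some axis. This axis can be taken along $\mathbf b$ if $\mathbf b\ne\mathbf 0$.
\end{theorem}

This extends \cite[Theorem 4]{CG} to the endpoint. It also sharpens \cite[Theorem 2.7(ii)]{CW}, where $\zeta$ is shown to be a zonal function plus an element of $\E_2$ when $0\le g'\le6$.

We do not decide the borderline case $\nu=0$ of Theorem \ref{tD}, or the intervals $I\subset[6,\infty)$ in Corollary \ref{cE}. The exponent $1/2$ is optimal for the class of flows in Theorem \ref{tA}, not for each flow, and we do not claim that our exponents for $p\ne2$ are optimal.

\section{A quantitative stability criterion}\label{s3}

Throughout this section, $\zeta$ satisfies \eqref{eq} with $0\le g'\le\ell$ a.e., for some $\ell>0$. Let $G$ be a primitive of $g$. For $\eta\in\Rz$ and a bounded function $\chi$, put
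\begin{gather*}
D(\eta)=\int u(\zeta-\eta),\qquad \mathfrak d(\eta)=|E(\eta)-E(\zeta)|+|\m(\eta)-\m(\zeta)|,\\
\Gamma(\chi)=G(u+\chi)-G(u)-g(u)\chi .
\end{gather*}

\subsection{Inequalities for rearrangements}

\begin{lemma}\label{l31}
Let $\eta=\zeta+\varrho\in\Rz$. For bounded measurable $\chi$ and Lipschitz $f$,
\begin{gather}
D(\eta)\ge\int\chi\varrho-\int\Gamma(\chi),\label{young}\\
\frac1{2\ell}\|\varrho\|_2^2\le D(\eta)\le E(\varrho)+(1+|\mathbf b|)\,\mathfrak d(\eta),\label{two}\\
\Big|\int f(u)\varrho\Big|\le\operatorname{Lip}(f)\,D(\eta).\label{casimir}
\end{gather}
\end{lemma}

\begin{proof}
Let $H(y)=\sup_s(ys-G(s))$. Then $H(\zeta)=\zeta u-G(u)$ is bounded, and $H(\eta)\ge\eta(u+\chi)-G(u+\chi)$. Integrating and using $\int H(\eta)=\int H(\zeta)$ gives \eqref{young}.

Since $\Gamma(\chi)\le\ell\chi^2/2$, the choice $\chi=\varrho/\ell$ gives the first inequality in \eqref{two}. The second follows from the identity
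\[
E(\eta)-E(\zeta)=-D(\eta)-\mathbf b\cdot\m(\varrho)+E(\varrho).
\]

For \eqref{casimir}, we may assume $\operatorname{Lip}(f)=1$. Then $u\pm f(u)$ and $\zeta$ are nondecreasing functions of $u$. The Hardy-Littlewood inequality gives $\int(u\pm f(u))(\zeta-\eta)\ge0$.
\end{proof}

\begin{proposition}\label{p32}
Under the hypotheses of Theorem \ref{tC}, there are $C,r_0>0$ such that
\[
\dist_2(\eta,\Oz)^2\le C\,\mathfrak d(\eta)\qquad\text{for all }\eta\in\Rz\text{ with }\dist_2(\eta,\Oz)\le r_0 .
\]
\end{proposition}

\begin{proof}
Otherwise there are $\eta_n\in\Rz$ with $0<d_n=\dist_2(\eta_n,\Oz)\to0$ and $\mathfrak d(\eta_n)=o(d_n^2)$. Both $d_n$ and $\mathfrak d(\eta_n)$ are unchanged by rotations fixing $\m(\zeta)$. So we may assume that $\zeta$ minimizes $E(\eta_n-\cdot)$ on $\Oz$. With $\varrho_n=\eta_n-\zeta$ and $\varepsilon_n^2=2E(\varrho_n)$, we then have $0<\varepsilon_n\to0$ and
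\[
\langle\G\varrho_n,X_{\mathbf a}\zeta\rangle=0\quad\text{whenever }\mathbf a\times\m(\zeta)=\mathbf 0 .
\]
Since $d_n\le\|\varrho_n\|_2$, inequality \eqref{two} yields
\[
\|\varrho_n\|_2\le C\varepsilon_n,\qquad \mathfrak d(\eta_n)=o(\varepsilon_n^2),\qquad D(\eta_n)\le\big(\tfrac12+o(1)\big)\varepsilon_n^2 .
\]
Along a subsequence, $\varrho_n/\varepsilon_n\rightharpoonup r$ in $L^2$. Put $\varphi=\G r$, a bounded function. It satisfies \eqref{orth}, and by compactness of $\G$,
\[
\int|\nabla\varphi|^2=\langle\varphi,r\rangle=1 .
\]
By \eqref{casimir}, $\int f(u)r=0$ for every Lipschitz $f$.

Let $\chi=\varphi-f(u)$, so that $\int\chi r=1$. The functions $\varepsilon_n^{-2}\Gamma(\varepsilon_n\chi)$ are uniformly bounded, and their pointwise upper limit is at most $V\chi^2/2$. Apply \eqref{young} to $\varepsilon_n\chi$, divide by $\varepsilon_n^2$ and use Fatou's lemma. This gives $\frac12\ge1-\frac12\int V\chi^2$. Thus $\int V(\varphi-f(u))^2\ge\int|\nabla\varphi|^2$ for every $f$, contrary to \eqref{crit}.
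\end{proof}

\subsection{Proof of Theorem \ref{tC}}\label{s32}
Let $w$ be a solution with $\delta=\dist_p(w(0),\Oz)\le1$. After a rotation, we may assume $\|w(0)-\zeta\|_p=\delta$. Let $\mathsf F_t$ be the flow map of $w$, and define the follower $\eta_t=\zeta\circ\mathsf F_t^{-1}\in\Rz$. It is continuous in $t$ with values in $L^2$, and $\eta_0=\zeta$. The map $\mathsf F_t$ preserves area, and $E$ and $\m$ are conserved by $w$ and Lipschitz on bounded subsets of $\mathring L^p$. Therefore
\begin{equation}\label{fol}
\|w(t)-\eta_t\|_p=\delta,\qquad\mathfrak d(\eta_t)\le C\delta\qquad\text{for all }t .
\end{equation}
Since $\|\eta_t\|_\infty=\|\zeta\|_\infty$, H\"older's inequality gives
\begin{equation}\label{interp}
\dist_p(w(t),\Oz)\le\delta+C\dist_2(\eta_t,\Oz)^{\min\{1,2/p\}} .
\end{equation}
By Proposition \ref{p32}, $\dist_2(\eta_t,\Oz)\le C\sqrt\delta$ as long as this distance is at most $r_0$. For small $\delta$, continuity extends the bound to all $t$. Now apply \eqref{interp}. \qed

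\section{Equimeasurable Rossby-Haurwitz waves}\label{s4}

For a bounded function $v$, define the normalized moments
\[
\Phi_n(v)=\frac{(2n+1)!!}{4\pi\,n!}\int v^n .
\]
Two bounded functions are equimeasurable if and only if all their moments agree.

\subsection{Computation of the moments}
With $z=x_1+ix_2$, every $Y\in\E_2$ has the form
\[
Y=\x^{\mathsf T}A\x=\xi_0\frac{3x_3^2-1}2+2x_3\Re(\bar\xi_1z)+\Re(\bar\xi_2z^2),\qquad\xi_0\in\mathbb R,\quad\xi_1,\xi_2\in\mathbb C,
\]
where $A$ is symmetric and traceless. Rotations about $\mathbf e_3$ act by $(\xi_1,\xi_2)\mapsto(e^{i\theta}\xi_1,e^{2i\theta}\xi_2)$, and $\sharp$ acts by complex conjugation. Write
\[
\Pi(s)=\det(I-2sA)=1-Ps^2-Ts^3,
\]
and let $N(s)=1+Us+Ws^2$ be the upper left $2\times2$ minor of $I-2sA$. Then
\begin{equation}\label{inv}
\begin{aligned}
U&=2\xi_0,& P&=3\xi_0^2+4|\xi_1|^2+4|\xi_2|^2,\\
W&=\xi_0^2-4|\xi_2|^2,\qquad& T&=2\xi_0W+4\xi_0|\xi_1|^2+8\Re(\bar\xi_2\xi_1^2).
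\end{aligned}
\end{equation}
Thus $(P,T,U,W)$ and $(\xi_0,|\xi_1|^2,|\xi_2|^2,\Re(\bar\xi_2\xi_1^2))$ are polynomial functions of each other. They determine $Y$ exactly up to rotations about $\mathbf e_3$ and the reflection $\sharp$.

Let $[s^k]$ denote the coefficient of $s^k$ in a power series.

\begin{lemma}\label{l41}
We have $\Phi_n(Y)=[s^n]\,\Pi^{-1/2}$ and
\begin{equation}\label{mom}
\Phi_n(x_3+Y)=\sum_{0\le j\le n/2}\binom{n+\frac12}{j}\,[s^{n-2j}]\,N^j\,\Pi^{-j-1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathbf y$ be a standard Gaussian vector in $\mathbb R^3$. The expectation at $\mathbf y$ of a homogeneous polynomial of degree $2k$ is $(2k+1)!!$ times its mean on $\Sp$. For small $s$, the expectation of $\exp(ty_3+s\,\mathbf y^{\mathsf T}A\mathbf y)$ is $\Pi^{-1/2}\exp(t^2N/(2\Pi))$. Hence
\[
\frac1{4\pi}\int x_3^{2j}Y^k=\frac{(2j)!\,k!}{2^jj!\,(2j+2k+1)!!}\,[s^k]\,N^j\Pi^{-j-1/2}.
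\]
Now expand $(x_3+Y)^n$. The terms with odd powers of $x_3$ integrate to zero.
\end{proof}

Expanding \eqref{mom} by the binomial series, we obtain for $x_3+Y$:
\begin{equation}\label{table}
\begin{aligned}
\Phi_2&=\tfrac12(P+5),\qquad \Phi_3=\tfrac12(T+7U),\qquad \Phi_4=\tfrac92W+\tfrac38(P^2+18P+21),\\
\Phi_5&=\tfrac34\big[(P+11)T+11(P+3)U\big],\\
\Phi_6&=\tfrac18\big[3T^2+78TU+143U^2\big]+R_6,\\
\Phi_7&=\tfrac{15}{16}\big[(P^2+30P+12W+65)T+(15P^2+130P+52W+143)U\big],\\
\Phi_8&=\tfrac{15}{16}\big[(P+17)T^2+34(P+5)TU+17(5P+13)U^2\big]+R_8,\\
\Phi_9&=\tfrac5{16}\big[T^3+57T^2U+323TU^2+323U^3\big]+R_9T+R_9'U .
\end{aligned}
\end{equation}
Here $R_6,R_8,R_9,R_9'$ are polynomials in $P$ and $W$ only.

\begin{lemma}\label{l42}
The odd moments of $\zeta_+$ vanish. Consequently, $\zeta_+$ and $\zeta_-$ are equimeasurable.
\end{lemma}

\begin{proof}
The variable $r=(1+x_3)/2$ is uniformly distributed on $[0,1]$, and
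\[
\zeta_+=2r\big[r+(1-r)(2\sqrt2\cos2\phi-2)\big].
\]
Let $e_k$ be the mean of $(2\sqrt2\cos2\phi-2)^k$ over $\phi$. Then $\sum_ke_ks^k=(1+4s(1-s))^{-1/2}$. Evaluating the beta integrals in $r$, and then substituting $y=s(1-s)$, we find
\[
\Phi_n(\zeta_+)=\sum_{k=0}^n\binom{2n-k}{n}e_k=\operatorname*{Res}_{s=0}\frac{ds}{(s(1-s))^{n+1}\sqrt{1+4s(1-s)}}=[y^n]\,(1-16y^2)^{-1/2}.
\]
This vanishes for odd $n$. Finally, $\zeta_-(\x)=-\zeta_+(-\x)$.
\end{proof}

Put $\tau=T+7U$, and use $(P,\tau,W,U)$ as variables. By \eqref{table}, $(P,\tau,W)$ and $(\Phi_2,\Phi_3,\Phi_4)$ are polynomial functions of each other. Up to terms independent of $U$,
\begin{equation}\label{red}
\begin{aligned}
\Phi_5&=3(P-11)U,\\
\Phi_6&=-32U\big(U-\tfrac9{64}\tau\big),\\
\Phi_7&=-30(W+7)U&&\text{if }P=11,\\
\Phi_8&=-1200U\big(U-\tfrac{19}{160}\tau\big)&&\text{if }P=11,\\
\Phi_9&=160U(U^2-4)&&\text{if }(P,\tau,W)=(11,0,-7).
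\end{aligned}
\end{equation}
In the last line, \eqref{table} shows that $\Phi_9$ is an odd cubic in $U$ with leading coefficient $160$. It vanishes at $U=\pm2$ by Lemma \ref{l42}, because $\zeta_\pm$ has $(P,\tau,W,U)=(11,0,-7,\pm2)$.

\subsection{Proof of Theorem \ref{tB}}
If $\alpha=0$, then $\Phi_2=P/2$ and $\Phi_3=T/2$ determine the eigenvalues of $A$. They therefore determine $Y$ up to $SO(3)$, which proves (i).

If $\alpha\ne0$, we may scale to $\alpha=1$. Clearly $\Oz\cup\mathcal O_{\zeta^\sharp}\subset\Mz$. Any other element of $\Mz$ has the same $(P,\tau,W)$ as $\zeta$, and a value $U'\ne U$. In \eqref{red}, the moment $\Phi_5$ forces $P=11$, and then $\Phi_7$ forces $W=-7$. The moments $\Phi_6$ and $\Phi_8$ give
\[
U+U'=\tfrac9{64}\tau=\tfrac{19}{160}\tau .
\]
Hence $\tau=0$ and $U'=-U\ne0$. Finally, $\Phi_9$ gives $U=\pm2$. Since $\zeta_\pm^\sharp=\zeta_\pm$, the two functions lie in $\mathcal O_{\zeta_+}$ and $\mathcal O_{\zeta_-}$, one in each. Together with Lemma \ref{l42}, this proves (ii) and (iii). \qed

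\subsection{A local estimate}

\begin{proposition}\label{p43}
Let $\zeta\in\E_1+\E_2$. There are $C,r_0>0$ such that every $v\in\zeta+\E_2$ with $\dist_2(v,\Oz)\le r_0$ satisfies
\[
\dist_2(v,\Oz)\le C\sqrt{\kappa},\qquad\text{where }\ \kappa=\sum_{n=2}^9|\Phi_n(v)-\Phi_n(\zeta)| .
\]
If $\zeta=\alpha x_3+Y$ with $\alpha\ne0$ and $\zeta^\sharp\notin\Oz$, then $\sqrt\kappa$ can be replaced by $\kappa$.
\end{proposition}

\begin{proof}
After a rotation, we may assume that $v$ is close to $\zeta$. Primes will refer to $v$.

Suppose first that $\zeta\in\E_2$. The characteristic polynomials of $A$ and $A'$ differ by $O(\kappa)$. If $A\ne0$, its eigenvalues are at most double, so the ordered eigenvalues differ by $O(\sqrt\kappa)$. If $A=0$, the same follows from $2\operatorname{tr}(A'^2)=P'=O(\kappa)$.

Otherwise, we may assume $\zeta=x_3+Y$. The map $(P,\tau,W,U)\mapsto(\Phi_2,\dots,\Phi_9)$ is an immersion. Indeed, by \eqref{red}, if $\partial_U\Phi_n=0$ for $5\le n\le8$, then $P=11$, $W=-7$ and $\tau=U=0$; at that point $\partial_U\Phi_9=-640$. Hence the four quantities
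\[
\xi_0,\qquad|\xi_1|^2,\qquad|\xi_2|^2,\qquad\Re(\bar\xi_2\xi_1^2)
\]
differ from their primed versions by $O(\kappa)$.

If one of $\xi_1,\xi_2$ vanishes, its primed version is $O(\sqrt\kappa)$. A rotation of $v$ aligns the phase of the other one, and the estimate follows.

If $\xi_1\xi_2\ne0$, rotate so that $\xi_1,\xi_1'>0$; then $\xi_2'$ is still close to $\xi_2$. We obtain
\[
|\xi_1'-\xi_1|+|\Re\xi_2'-\Re\xi_2|+|(\Im\xi_2')^2-(\Im\xi_2)^2|\le C\kappa .
\]
Thus $|\Im\xi_2'-\Im\xi_2|$ is $O(\sqrt\kappa)$ if $\Im\xi_2=0$, and $O(\kappa)$ otherwise. The latter case is exactly the case $\zeta^\sharp\notin\Oz$.
\end{proof}

\section{Proofs of stability theorems}\label{s5}

\begin{lemma}\label{l51}
Let $\zeta$ satisfy \eqref{eq} with $g'\le6$ a.e. Then $\zeta\in\E_1+\E_2$ in each of the following cases:
\begin{itemize}
\item[(a)] $V=6$ a.e.;
\item[(b)] $g(u+\varphi)-g(u)=6\varphi$ a.e.\ for some nonzero $\varphi\in\E_2$.
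\end{itemize}
\end{lemma}

\begin{proof}
(a) Consider a point where $\zeta$ is differentiable. If $\nabla u\neq0$ there, then $g$ is differentiable at the value of $u$, and $\nabla\zeta=V\nabla u$. If $\nabla u=0$, then $\nabla\zeta=0$. So the Lipschitz function $\zeta-6u$ is constant, and it has zero mean. Hence $\zeta-6\G\zeta\in\E_1$, which gives the claim.

(b) For a.e.\ $\x$ we have $\varphi(\x)\ne0$, and the nonincreasing function $g(s)-6s$ is constant between $u(\x)$ and $u(\x)+\varphi(\x)$. Thus $V(\x)=6$, and (a) applies.
\end{proof}

\subsection{Proof of Theorem \ref{tA}}
\emph{Case 1: $\zeta\notin\E_1+\E_2$.} Let $\varphi\in\mathring H^1$ be nonzero with $\m(\varphi)=\mathbf 0$. Then
\[
\int V\varphi^2\le6\int\varphi^2\le\int|\nabla\varphi|^2 .
\]
Equality throughout would force $\varphi\in\E_2$. Then $\varphi\ne0$ a.e., so $V=6$ a.e., contrary to Lemma \ref{l51}. Hence \eqref{crit} holds with $f=0$, and Theorem \ref{tC} gives (i).

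Next let $\eta=\zeta+\varrho\in\Mz$ and $\chi=\varrho/6$. Since $\varrho\in\E_2$ and $\|\eta\|_2=\|\zeta\|_2$,
\[
D(\eta)=-\tfrac16\langle\zeta,\varrho\rangle=\tfrac1{12}\|\varrho\|_2^2 .
\]
Then \eqref{young} gives $\int\Gamma(\chi)\ge3\int\chi^2$. Since $\Gamma(\chi)\le3\chi^2$ pointwise, equality holds a.e., and so $g(u+\chi)-g(u)=6\chi$. Lemma \ref{l51} gives $\varrho=0$. Thus $\Mz=\{\zeta\}$.

If $\zeta+\varrho\in\Oz$, then $\m(\varrho)=\mathbf 0$, and \eqref{two} gives $\|\varrho\|_2^2\le12E(\varrho)$. Hence $\varrho\in\E_2$, so $\Oz\subset\Mz$. This proves (iii), and (ii) is then trivial.

\emph{Case 2: $\zeta\in\E_1+\E_2$.} Let $w$, $\delta$ and $\eta_t$ be as in Section \ref{s32}; the estimates \eqref{fol} and \eqref{interp} did not use \eqref{crit}. Put $v_t=\Pj_1\zeta+\Pj_2\eta_t$. We claim that
\[
\|v_t-\eta_t\|_2\le C\varepsilon,\qquad\text{where }\varepsilon=\delta\text{ if }p=2,\text{ and }\varepsilon=\sqrt\delta\text{ otherwise}.
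\]
Indeed, $\|\Pj_1(\eta_t-\zeta)\|_2\le C\delta$ by \eqref{fol}. Since $\mathcal B(\zeta)=0$ and $\|\eta_t\|_2=\|\zeta\|_2$, \eqref{Bdef} and \eqref{fol} give $\mathcal B(\eta_t)\le C\delta$. If $p=2$, then $\mathcal B(w(t))=\mathcal B(w(0))\le\delta^2/6$, and hence $\|\Pj_{\ge3}\eta_t\|_2\le C\delta$.

The functions $v_t$ and $\eta_t$ are uniformly bounded, and $\eta_t\in\Rz$. So $|\Phi_n(v_t)-\Phi_n(\zeta)|\le C\varepsilon$ for $n\le9$. Since $v_t$ is continuous in $t$ and $v_0=\zeta$, Proposition \ref{p43} gives $\dist_2(v_t,\Oz)\le C\sqrt\varepsilon$ for all $t$, provided $\delta$ is small. Now \eqref{interp} gives (i). The last part of Proposition \ref{p43} gives the exponent $1$ stated in Remark \ref{rDM}.

For (ii), let $\mathsf R$ be a rotation about a unit vector $\mathbf q$ with $\mathbf q\times\m(\zeta)=\mathbf 0$. For small $\delta>0$, the wave $\zeta+\delta\,\mathbf q\cdot\x$ rotates about $\mathbf q$ with nonzero speed. So it passes through $\zeta\circ\mathsf R+\delta\,\mathbf q\cdot\x$. Letting $\delta\to0$, we see that every stable set containing $\zeta$ contains $\zeta\circ\mathsf R$. \qed

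\subsection{Proof of Theorem \ref{tD}(i)}\label{s52}
Let $\psi=\G\zeta=\psi(x_3)$ and $Q(\varphi)=\int|\nabla\varphi|^2-V\varphi^2$. Note that $\m(\zeta)=\mathbf 0$. Since $V$ is zonal and even, $Q$ splits according to the Fourier order in $\phi$ and the parity in $x_3$.

On functions $f(x_3)\cos\phi$ with $f$ odd, the eigenvalues of $-\Delta$ are $6,20,\dots$. So the second eigenvalue of $-\Delta-V$ on this space is positive. The function $X_2\psi=-x_1\psi'$ is a nonzero null vector, so it is the ground state. By Sturm-Liouville theory,
\begin{equation}\label{mono}
\psi'\ne0\quad\text{on }(0,1).
\end{equation}
The same argument applies with $\sin\phi$ and $X_1\psi$.

Let $\varphi\in\mathring H^1$ satisfy \eqref{orth}. Write $\varphi=\varphi_0+\varphi_1+\varphi_2+\varphi_*$, where $\varphi_0$ is the even part of order $0$, $\varphi_1$ is the odd part of order $1$, and $\varphi_2$ is the even part of order $2$. The remainder $\varphi_*$ contains only harmonics of degree at least $3$. By \eqref{mono}, $\varphi_0$ is an $L^2$ limit of functions $f(\psi)$ with $f$ Lipschitz. Therefore the right side of \eqref{crit} exceeds the left side by at least
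\[
\|\nabla\varphi_0\|_2^2+Q(\varphi_1)+Q(\varphi_2)+Q(\varphi_*).
\]
Here $Q(\varphi_1)\ge0$, $Q(\varphi_2)\ge\nu\|\varphi_2\|_2^2$ and $Q(\varphi_*)\ge(12-\max V)\|\varphi_*\|_2^2$. So the sum is positive unless $\varphi=X_{\mathbf a}\psi$ for some $\mathbf a$. In that case \eqref{orth} gives $0=\langle\varphi,X_{\mathbf a}\zeta\rangle=\|\nabla\varphi\|_2^2$. Thus Theorem \ref{tC} applies. \qed

\section{Proof of rigidity theorem}\label{s6}

\begin{proof}[Proof of Theorem \ref{tG}]
Let $G'=g$. Since $X_{\mathbf a}\G$ is skew-symmetric,
\[
0=\int X_{\mathbf a}G(u)=\int\zeta X_{\mathbf a}u=\mathbf b\cdot(\mathbf a\times\m(\zeta))\qquad\text{for all }\mathbf a .
\]
So some axis contains both $\mathbf b$ and $\m(\zeta)$. For a rotation $\mathsf R$ about this axis, put $\varphi=u\circ\mathsf R-u$. Then $\varphi=\G(\zeta\circ\mathsf R-\zeta)$, $\m(\varphi)=\mathbf 0$, and
\[
6\int\varphi^2\le\int|\nabla\varphi|^2=\int\big(g(u+\varphi)-g(u)\big)\varphi\le6\int\varphi^2 .
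\]
Hence $\varphi\in\E_2$ and $g(u+\varphi)-g(u)=-\Delta\varphi=6\varphi$. By Lemma \ref{l51}, either $\zeta\in\E_1+\E_2$, or $\varphi=0$ for every such $\mathsf R$.
\end{proof}

\section{Proofs of sharpness theorems}\label{s7}

\subsection{Proof of Theorem \ref{tD}(ii)}
Let $\psi=\G\zeta$. With $w=\zeta+\varrho$, equation \eqref{V0} becomes
\begin{equation}\label{pert}
\partial_t\varrho=L\varrho-\{\G\varrho,\varrho\},\qquad L=-\psi'\partial_\phi+\zeta'\partial_\phi\G .
\end{equation}

\emph{Step 1: a growing mode.} On functions $r(x_3)e^{2i\phi}$, the operator $\G$ acts as an operator $\G_2$ on $L^2(-1,1)$. Its eigenvalues are $1/\lambda_j$, $j\ge2$, so it is of trace class. For $k>0$, put
\[
V_k=\frac{\zeta'}{\psi'-ik}=\frac{V\psi'}{\psi'-ik},\qquad d(k)=\det(I-V_k\G_2).
\]
The function $d$ is continuous and tends to $1$ as $k\to\infty$. It is real, because the conjugation $r(s)\mapsto\overline{r(-s)}$ commutes with $V_k$ and $\G_2$.

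Property \eqref{mono} did not use the sign of $\nu$. It shows that $V_k\to V$ boundedly and a.e.\ as $k\to0$. Hence $V_k\G_2\to V\G_2$ in trace norm, and
\[
d(0^+)=\det\big(I-\G_2^{1/2}V\G_2^{1/2}\big).
\]
The largest eigenvalue of $\G_2^{1/2}V\G_2^{1/2}$ exceeds $1$, since $\nu<0$. The others are at most $\max V/12<1$. So $d(0^+)<0$, and $d(k)=0$ for some $k>0$. This gives $r\ne0$ with $(\psi'-ik)r=\zeta'\G_2r$, that is, $L(re^{2i\phi})=2k\,re^{2i\phi}$.

\emph{Step 2: the fastest mode.} On complex $\mathring L^2$, the operator $L$ is a compact perturbation of the generator of a unitary group. Thus $e^{tL}$ has essential growth bound zero. Its growth bound $\omega\ge2k$ is therefore the real part of an eigenvalue $\Lambda$; see \cite[Section IV.2]{EN}. In particular,
\[
\|e^{tL}\|\le Ce^{3\omega t/2}\qquad(t\ge0).
\]
Since $L$ commutes with $\partial_\phi$ and annihilates zonal functions, there is an eigenfunction $\varrho_*=r(x_3)e^{im\phi}$ with $m\ne0$. It is smooth, because $(\Lambda+im\psi')\varrho_*=im\zeta'\G\varrho_*$ and $\Re\Lambda>0$.

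The functions $\psi'$ and $\zeta'$ are odd, so $L$ reverses parity under $\x\mapsto-\x$. Hence the odd part of $\varrho_*$ is nonzero. We take $\varrho_0=\Re\varrho_*$ and $\varrho(0)=\delta\varrho_0$.

\emph{Step 3: a gradient estimate.} Let $\mathcal T=\partial_t+\{\psi+\G\varrho,\cdot\}$, so that $\mathcal T\varrho=-\{\G\varrho,\zeta\}$. Put $Z=X_1+iX_2$. Then $|\nabla\varrho|^2=|Z\varrho|^2+|X_3\varrho|^2$ and $Z\psi=-iz\psi'$, where $z=x_1+ix_2$. Differentiating, we get
\[
\mathcal T(X_3\varrho)=F_{X_3},\qquad\mathcal T(Z\varrho)=i\psi'Z\varrho+iz\psi''X_3\varrho+F_Z,
\]
where $F_X=-\{X\G\varrho,\varrho\}-X\{\G\varrho,\zeta\}$. Elliptic estimates and Morrey's inequality give
\[
\|F_X\|_4\le C(\|\nabla\varrho\|_4^2+\|\varrho\|_4).
\]
The term $i\psi'Z\varrho$ does not affect $|Z\varrho|$. Put $\mathcal N=\|Z\varrho\|_4+K\|X_3\varrho\|_4$ with $K=1+4\|\psi''\|_\infty/\omega$. Then
\[
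\mathcal N'\le\tfrac\omega4\mathcal N+C(\mathcal N^2+\|\varrho\|_4)\le\tfrac\omega2\mathcal N+C(\mathcal N^2+\|\varrho\|_2),
\]
where the last step is by interpolation. Duhamel's formula for \eqref{pert} gives
\begin{equation}\label{duh}
\big\|\varrho(t)-\delta\Re(e^{\Lambda t}\varrho_*)\big\|_2\le C\int_0^te^{3\omega(t-s)/2}\mathcal N(s)^2\,ds .
\end{equation}

\emph{Step 4: the bootstrap.} Suppose that $\mathcal N(s)\le M\delta e^{\omega s}$ on $[0,t]$ and that $\delta e^{\omega t}\le\theta$. By \eqref{duh} and the inequality for $\mathcal N'$,
\[
\mathcal N(t)\le C_1(1+M^2\theta)\,\delta e^{\omega t},
\]
with $C_1$ independent of $M,\theta,\delta$. Take $M=4C_1$ and $\theta\le M^{-2}$. By continuity, the assumed bound then holds up to the time $t_*$ defined by $\delta e^{\omega t_*}=\theta$.

At $t_*$, the right side of \eqref{duh} is at most $C\theta^2$. The odd part of $\delta\Re(e^{\Lambda t_*}\varrho_*)$ has $L^1$ norm $c_1\theta$, with $c_1>0$ fixed, since the phase amounts to a rotation. For small fixed $\theta$, the odd part of $w(t_*)$ therefore has $L^1$ norm at least $c_1\theta/2$, for every $\delta<\theta$. All elements of $\Oz$ and $\Mz$ are even under $\x\mapsto-\x$, which gives the last assertion. \qed

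\subsection{Proof of Corollary \ref{cE}}
If $I\subset[0,6]$, apply Theorem \ref{tA}. If $I\subset(-\infty,0]$, apply \cite[Theorem 2.1]{CW}, which states that every solution of \eqref{eq} with nonincreasing $g$ is $L^p$-stable.

If (b) fails, then $0$ or $6$ is an interior point of $I$. For small $|\varepsilon|$, let $\psi(x_3)$ have zero mean and $\psi'=x_3+\varepsilon x_3^3$. Then
\[
\zeta=-\Delta\psi=-1+3(1-\varepsilon)x_3^2+5\varepsilon x_3^4 .
\]
Both $\psi$ and $\zeta$ are polynomials in $x_3^2$, and $d\psi/d(x_3^2)>0$. So $\zeta=g(\psi)$ for a smooth $g$, with
\[
V=\frac{\zeta'}{\psi'}=6+\varepsilon\,\frac{14x_3^2-6}{1+\varepsilon x_3^2}.
\]
We can extend $g$ so that $g'=6+O(\varepsilon)$ on $\mathbb R$. At $\varepsilon=0$ we have $\nu=0$, with simple ground state $(1-x_3^2)\cos2\phi$. The mean of $s^2$ for the weight $(1-s^2)^2$ on $(-1,1)$ is $1/7$. First-order perturbation theory thus gives
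\[
\nu=4\varepsilon+O(\varepsilon^2).
\]
By Theorem \ref{tD}, $\Oz$ is unstable for small $\varepsilon<0$. This contradicts (a) when $6$ is interior to $I$.

Fix one such $\zeta$. For large $\beta$, the function $u=\psi+\beta x_3$ has positive derivative in $x_3$. So $\zeta=\tilde g(u)$ with $\tilde g'(u)=\zeta'/(\psi'+\beta)$, and we can extend $\tilde g$ so that $\tilde g'=O(1/\beta)$ on $\mathbb R$. This contradicts (a) when $0$ is interior to $I$. \qed

\begin{remark}
For small $\varepsilon>0$ the flows above are orbitally stable, although $\max V>6$. They are covered by neither Theorem 2.2 nor Theorem 2.5 of \cite{CW}, since $X_1\psi$ is a null vector of $-\Delta-V$ orthogonal to $\E_1$.
\end{remark}

\subsection{Proof of Theorem \ref{tF}}
Let $\zeta=x_3(1+x_1/2)$, $Y=x_1x_2$ and $B=\frac16-\G$. We first find a linearly growing solution of the linearized equation. We then show that the nonlinear solution follows it for a time of order $\delta^{-1/2}$.

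\emph{Step 1: there is a smooth $h\perp\mathbb R+\E_1+\E_2$ with $\{h,\zeta\}=Y$.}
Let $f'(s)=s/(1+s/2)$ on $[-1,1]$. Since $X_1\zeta=(1+x_1/2)x_2$, every function
\[
h=f(x_1)+c_0+c_2\zeta^2+c_4\zeta^4
\]
satisfies $\{h,\zeta\}=Y$. It is even in $x_2$ and in $x_3$. So it remains to make $h$ orthogonal to $1$, $x_1$, $3x_3^2-1$ and $x_1^2-x_2^2$.

Up to nonzero row and column factors, the matrix of products of $\zeta^2,\zeta^4$ with the last two functions is the Jacobian matrix of $(\Phi_3,\Phi_5)$ with respect to $(\xi_0,\Re\xi_2)$. At $\zeta$ we have $\xi_0=\xi_2=0$ and $\xi_1=\frac14$, so $T=U=0$ and $P=\frac14\ne11$. By \eqref{table}, $d\Phi_3$ and $d\Phi_5$ are independent combinations of $dT$ and $dU$. By \eqref{inv}, $\partial(T,U)/\partial(\xi_0,\Re\xi_2)$ is invertible. Hence we can choose $c_2,c_4$ so that $h\perp\E_2$, and then $c_0$ so that $h$ has zero mean. Finally, $X_2\zeta\in-x_1+\E_2$, so
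\[
0=\langle x_2,\{h,\zeta\}\rangle=-\langle h,X_2\zeta\rangle=\langle h,x_1\rangle .
\]
Let $h_*=B^{-1}h$. This is a smooth function with harmonics of degree at least $3$ only.

\emph{Step 2: the equation in the co-rotating frame.} Let $w(0)=\zeta+\delta h_*$. Write $w(t,\mathsf R_{t/3}\x)=\zeta+\varrho(t,\x)$, where $\mathsf R_\theta$ is the rotation through $\theta$ about $\mathbf e_3$. Since $\G\zeta-x_3/3=\zeta/6$,
\[
\partial_t\varrho=\{B\varrho,\zeta\}-\{\G\varrho,\varrho\},\qquad\varrho(0)=\delta h_* .
\]
Conservation of $\m$, $\mathcal B$ and the $L^2$ norm gives
\[
\Pj_1\varrho=0,\qquad\langle B\varrho,\varrho\rangle=\delta^2\langle h,h_*\rangle,\qquad\|\Pj_{\ge3}\varrho\|_2\le C\delta,\qquad\|\varrho\|_2\le C .
\]
For smooth $\varphi$, the quadratic form $\varrho\mapsto\langle\varrho,\{\G\varrho,\varphi\}\rangle$ is bounded on $\mathring L^2$ and vanishes on $\E_2$. So it is $O(\|\Pj_{\ge3}\varrho\|_2\|\varrho\|_2)$, and
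\begin{equation}\label{test}
\frac d{dt}\langle\varrho,\varphi\rangle=\langle B\varrho,\{\zeta,\varphi\}\rangle+O_\varphi(\delta\|\varrho\|_2).
\end{equation}

\emph{Step 3: growth.} Letting $\varphi$ run over a basis of $\E_2$ in \eqref{test}, we get $\|\varrho(t)\|_2\le C\delta(1+t)$.

Next take $\varphi=h$. The main term in \eqref{test} vanishes, because $\{\zeta,h\}=-Y$ and $BY=0$. Thus $|\langle\varrho(t)-\varrho(0),h\rangle|\le C\delta^2(1+t)^2$, and
\[
\langle B(\varrho-\delta h_*),\varrho-\delta h_*\rangle=2\delta\langle\varrho(0)-\varrho(t),h\rangle\le C\delta^3(1+t)^2 .
\]
Since $0\le B\le\frac16$ on $\E_1^\perp$, it follows that $\|B\varrho-\delta h\|_2\le C\delta^{3/2}(1+t)$.

Finally take $\varphi=Y$. Since $\langle h,\{\zeta,Y\}\rangle=\langle Y,\{h,\zeta\}\rangle=\|Y\|_2^2$,
\[
\frac d{dt}\langle\varrho,Y\rangle=\delta\|Y\|_2^2+O\big(\delta^{3/2}(1+t)\big).
\]
At $t=\theta\delta^{-1/2}\ge1$ this gives $\langle\varrho,Y\rangle\ge(\theta\|Y\|_2^2-C\theta^2)\sqrt\delta$. For small fixed $\theta$, the right side is at least $c\sqrt\delta$. The set $\Oz$ is invariant under $\mathsf R_{t/3}$, and all its elements are orthogonal to $Y$. Since $|Y|\le1$, we conclude that $\dist_1(w(t),\Oz)\ge c\sqrt\delta$. \qed

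\section{Rotating sphere}\label{s8}

If the sphere rotates about $\mathbf e_3$ with angular speed $\Omega$, the absolute vorticity satisfies
\begin{equation}\label{VO}
\partial_tw+\{\G w-\Omega x_3,w\}=0 .
\end{equation}
A function $w$ solves \eqref{VO} if and only if $w(t,\mathsf R_{-\Omega t}\x)$ solves \eqref{V0}. Hence the estimates of Theorems \ref{tA}(i), \ref{tC} and \ref{tD}(i) hold for \eqref{VO}, with $\Oz$ replaced at time $t$ by $\{v\circ\mathsf R_{\Omega t}\mid v\in\Oz\}$. This set equals $\Oz$ whenever $\m(\zeta)\times\mathbf e_3=\mathbf 0$. The flows in Theorems \ref{tD} and \ref{tF} have this property. So the range $[0,6]$ and the exponent $1/2$ are optimal for every $\Omega$.

\end{document}
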